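\documentclass[11pt, a4paper]{amsart}
\usepackage[margin = 2.7cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{pp}{Proposition}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\partial^2_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\vep}{\varepsilon}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Pad}{{}^t\!P}
\newcommand{\Lad}{{}^t\!L}
\newcommand{\one}{{(1)}}
\newcommand{\two}{{(2)}}
\newcommand{\kk}{{(k)}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}

\title[Partial data problems for a strongly damped Westervelt equation]{Partial data inverse problems for a strongly damped Westervelt equation on Riemannian manifolds}
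\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the strongly damped Westervelt equation, with a time-dependent potential $q$ and a time-dependent nonlinear coefficient $\beta$, on a compact Riemannian manifold of dimension at least two.
The Dirichlet data are supported in one open subset of the boundary and the Neumann data are observed on another.
The two sets are arbitrary and may be disjoint.
We prove that if $\beta$ has no zeros, then these measurements determine the manifold, the metric, $q$ and $\beta$.
An example shows that the condition on $\beta$ cannot be omitted.
In a Euclidean domain with connected boundary, the condition is needed only at the boundary points that do not lie in both sets.
The proof linearizes the equation at a solution which makes the boundary convex, and recovers the metric from the lengths of geodesic tripods.
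\end{abstract}

\maketitle

\section{Introduction}
Sound waves of finite amplitude in a viscous fluid are commonly described by the Westervelt equation with a strong damping term.
Li and Zhang \cite{LZ1} proved that, in a convex Euclidean domain, the Dirichlet-to-Neumann (DN) map on the whole boundary determines a time-dependent potential and the nonlinear coefficient of this equation.
Here we treat the case where the sources and the receivers occupy arbitrarily small parts of the boundary and the geometry is unknown as well.

To be precise, let $T>0$ and let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n \geq 2$.
We write $\Delta$ for its Laplacian, $\nu$ for the outward unit normal, and $P = \ddt - \Delta - \dt\Delta$.
For real-valued $q, \beta \in C^\infty([0,T]\times M)$, we study the problem
\begin{equation}\label{eq_nl}
\begin{aligned}
(P + q(t,x)) w - \beta(t,x)\ddt(w^2) &= 0 && \text{in } (0,T)\times M,\\
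w &= h && \text{on } (0,T)\times \partial M,\\
w = \dt w &= 0 && \text{at } t = 0.
\end{aligned}
\end{equation}
It is well-posed for small $h$ by Proposition \ref{pp_well}.

\subsection*{Main results}
Let $\Gamma_D, \Gamma_N \subset \partial M$ be nonempty open sets.
The DN map from $\Gamma_D$ to $\Gamma_N$ is
\[
\Lambda: h \mapsto \dn w|_{(0,T)\times\Gamma_N}, \qquad h \in C_0^\infty((0,T)\times\Gamma_D) \text{ small}.
\]
The objects belonging to two media carry superscripts $(k)$, $k=1,2$.
We write $\Lambda^\one = \Lambda^\two$ if, for each $h$, one has $\Lambda^\one(sh) = \Lambda^\two(sh)$ for all sufficiently small $s\in\mathbb{R}$.

\begin{thm}\label{thm1}
Let $n\geq 2$ and $T>0$. Let $(M^\kk, g^\kk, q^\kk, \beta^\kk)$, $k=1,2$, be as above, and let $\Gamma_D$, $\Gamma_N$ be any nonempty open sets whose union is a common part of the two boundaries.
Assume that $\beta^\one$ has no zeros in $[0,T]\times M^\one$.
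If $\Lambda^\one = \Lambda^\two$, then there is a diffeomorphism $\Phi: M^\one \to M^\two$, equal to the identity on $\Gamma_D\cup\Gamma_N$, such that
\[
g^\one = \Phi^* g^\two, \qquad q^\one(t,x) = q^\two(t,\Phi(x)), \qquad \beta^\one(t,x) = \beta^\two(t,\Phi(x)).
\]
\end{thm}

There is no assumption on the geodesics, on the convexity of the boundary, on the size of $T$, or on the relative position of $\Gamma_D$ and $\Gamma_N$.
The coefficients need not be known near the boundary, and they are only smooth in time.

The proof rests on the following observation.
The linearization of (\ref{eq_nl}) at a solution $w$ is a heat equation with memory, whose exponential solutions travel along the geodesics of the metric $(1-2\beta w)g$.
Where $\beta\neq0$, we can choose $w$ so that the boundary is strictly convex for this metric near a given point, whatever its shape for $g$.
The required Dirichlet data are not small in the original sense, but we reach them by analytic continuation.
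The second-order linearization at $w$ then gives the minimal weighted length of a tripod joining three boundary points.
We show that these lengths determine a metric near a convex boundary point.
This recovers the medium in a layer of width comparable to $\lambda$, at the price of a time interval of length comparable to $\lambda^2$.
Hence we can cross the manifold with an arbitrarily small loss of time.
Disjoint sets $\Gamma_D,\Gamma_N$ are first reduced to a single set by a boundary layer computation.

In a Euclidean domain, $\beta$ may vanish in the interior.

\begin{thm}\label{thm2}
Let $n \geq 2$ and $T>0$. Let $\Omega\subset\Rn$ be a bounded domain with smooth connected boundary, and let $\Gamma_D,\Gamma_N\subset\partial\Omega$ be nonempty open sets.
Let $q^\kk,\beta^\kk\in C^\infty([0,T]\times\bar\Omega)$ be real-valued, and assume
\[
\beta^\one(t,x)\neq0 \qquad \text{for } t\in[0,T],\ x\in\partial\Omega\setminus(\Gamma_D\cap\Gamma_N).
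\]
If $\Lambda^\one=\Lambda^\two$, then $q^\one=q^\two$ and $\beta^\one=\beta^\two$ in $[0,T]\times\bar\Omega$.
\end{thm}

For $\Gamma_D=\Gamma_N=\partial\Omega$ the assumption on $\beta^\one$ is empty, so this contains \cite[Theorem 1.2]{LZ1}.
One would like to have Theorem \ref{thm1} with no condition on $\beta$. That statement is false.

\begin{pp}\label{pp_counter}
Let $M=[0,1]\times\mathbb{T}^{n-1}$ be flat, $\Gamma_D=\{x_1=0\}$, $\Gamma_N=\{x_1=1\}$, and $\beta=0$.
For every real $q\in C^\infty([0,1])$, the potentials $q(x_1)$ and $q(1-x_1)$ have the same DN map from $\Gamma_D$ to $\Gamma_N$.
\end{pp}

This example uses the mechanism of Daud\'e, Kamran and Nicoleau \cite{DKN}, and it needs disjoint sets.
We do not decide whether the condition on $\beta$ can be dropped when $\Gamma_D=\Gamma_N$ is a small set.
For $\beta=0$ that question is the analog of the local data problem for the heat equation with a time-dependent potential, posed as (IP2) in \cite{FKU}.

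Besides \cite{LZ1}, the closest work is that of Feizmohammadi, Kian and Uhlmann \cite{FKU}.
They recover a semilinear term from data on one arbitrary open part of the boundary of a Euclidean domain, when the linearization at zero is the free heat equation.
For linear parabolic equations, see \cite{CK} for time-independent coefficients, \cite{F} for time-dependent conductivities with full data, and \cite{ZDJ} for time-dependent potentials on conformally transversally anisotropic manifolds.
The recovery of the metric for the linear strongly damped equation, with coefficients independent of time, is studied in \cite{LZ2}.
Other inverse problems for Westervelt equations are solved in \cite{AUZ, AP}.
For third-order acoustic equations of Jordan-Moore-Gibson-Thompson type, which are hyperbolic, see \cite{FYY} for partial data and \cite{FQZZ} for stability under geometric assumptions.
Disjoint sources and receivers for wave equations appear in \cite{LO, FLO}.

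The elliptic problem with data on one boundary patch was recently solved in \cite{OAI}, see also \cite{CFKU, FK}.
Those proofs make the boundary convex by a conformal change.
As noted in \cite{FKU}, the heat equation has no Kelvin transform that does this. In our proof the background solution takes over that role.

Several of our tools adapt known ideas.
Linearization goes back to \cite{I}, and higher-order linearization to \cite{KLU2}.
Distances are read from positive solutions as in \cite{V}, and boundary values from oscillating data as in \cite{KV}.
Local isometries are glued by means of solutions as in \cite{LTU, LLS}.
Our rigidity result for tripods is related to \cite{KLU1, FLO}.
For $n\geq3$, boundary distances alone determine the metric near a convex point by \cite{SUV}; tripods allow an elementary proof that includes $n=2$.

Section \ref{sec_well} contains the well-posedness and the linearizations.
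Section \ref{sec_prelim} collects two unique continuation lemmas and the rigidity result.
Special solutions are constructed in Section \ref{sec_sol}.
We recover the medium near a boundary point in Section \ref{sec_bd} and prove the theorems in Section \ref{sec_global}.
The Appendix treats full data and Proposition \ref{pp_counter}.

\section{The local well-posedness}\label{sec_well}
Let $I=[t_-,t_+]\subset[0,T]$.
We call a smooth function of $(t,x)$, $t\in I$, \emph{forward} if it vanishes near $t=t_-$, and \emph{backward} if it vanishes near $t=t_+$.
It is \emph{supported in} a set $E$ if its support is a compact subset of $I\times E$.
We allow a forward source $F$ and look for a forward solution of
\begin{equation}\label{eq_source}
(P+q)w-\beta\ddt(w^2)=F, \qquad w|_{I\times\partial M}=h.
\end{equation}
On forward functions, $1+\dt$ has the inverse
\[
Jz(t)=\int_{t_-}^t e^{-(t-s)}z(s)\diff s.
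\]
For smooth $b$ and forward $z$, with primes denoting time derivatives,
\begin{equation}\label{eq_J}
J(b\,\ddt z)=b\,\dt z-(b+b')z+J\big((b+2b'+b'')z\big),
\end{equation}
as one sees by applying $1+\dt$. Hence the equation in (\ref{eq_source}) is equivalent to
\begin{equation}\label{eq_heat}
(\dt-\Delta)w=\beta\dt(w^2)+A_1w+A_2(w^2)+JF,
\end{equation}
where $A_1z=z-J((1+q)z)$ and $A_2z=-(\beta+\beta')z+J((\beta+2\beta'+\beta'')z)$.

Let $X^\ell$ be the space of functions whose extension by zero to $t<t_-$ belongs to the parabolic H\"older class $C^{\ell/2,\ell}$.
We write $\|\cdot\|_\ell$ for its norm, both on $I\times M$ and on $I\times\partial M$.

\begin{pp}\label{pp_well}
{\rm (a)} There is $\vep_0>0$ such that, for forward $h,F$ with $\|h\|_{9/2}+\|F\|_{5/2}<\vep_0$, problem (\ref{eq_source}) has a unique forward solution with $|\beta w|\leq1/4$.
The map $(h,F)\mapsto w\in X^{9/2}$ is the restriction of an analytic map on this ball.

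{\rm (b)} Let $I=[t_0-\lambda^2,t_0+\lambda^2]$ and $F=0$. Compute the norms with the time variable $\tau=(t-t_0)/\lambda^2$ and the metric $\lambda^{-2}g$.
Then, for small $\lambda$, the number $\vep_0$ can be chosen independent of $\lambda$ and $t_0$, and
\begin{equation}\label{eq_wW}
\|w\|_{9/2}\leq C\|h\|_{9/2}, \qquad \|w-W\|_{9/2}\leq C\big(\lambda^2+\|h\|_{9/2}\big)\|h\|_{9/2}.
\end{equation}
Here $W$ is the forward solution of $(\dt-\Delta)W=0$ with boundary value $h$.
The constants are independent of $\lambda,t_0$ and locally uniform in $(g,q,\beta)\in C^\infty$.
\end{pp}
\begin{proof}
By Schauder theory \cite[Chapter IV]{LSU}, the map $w\mapsto((\dt-\Delta)w,w|_{\partial M})$ is an isomorphism from $X^{9/2}$ onto $X^{5/2}\times X^{9/2}$.
Subtracting $A_1$ is a compact perturbation. It preserves injectivity by the maximum principle and Gr\"onwall's inequality, so the result is again an isomorphism.
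The other terms of (\ref{eq_heat}) that contain $w$ form a bounded quadratic map $X^{9/2}\to X^{5/2}$.
The analytic implicit function theorem now gives the solution.
Writing (\ref{eq_heat}) as
\[
(1-2\beta w)\dt w-\Delta w=A_1w+A_2(w^2)+JF
\]
and applying Schauder theory repeatedly, we see that smooth data give smooth solutions.
The maximum principle and Gr\"onwall's inequality, applied to the difference of two solutions, give uniqueness on every interval $[t_-,t]$. In particular $w$ is forward.

In the variables of (b), equation (\ref{eq_heat}) reads
\[
(\partial_\tau-\Delta_{\lambda^{-2}g})w=\beta\partial_\tau(w^2)+\lambda^2\big(A_1w+A_2(w^2)\big), \qquad |\tau|\leq1.
\]
In the charts of a fixed atlas dilated by $1/\lambda$, all coefficients are bounded in every $C^j$ norm, uniformly in $\lambda\leq1$.
Thus $A_1,A_2$ are uniformly bounded.
So is the solution operator of the heat equation, by the maximum principle and the local Schauder estimates.
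The contraction principle, in a ball of fixed radius in the complexified space, proves (b).
\end{proof}

By uniqueness, the solution at time $t$ depends only on the data up to time $t$.
Together with analyticity in $s$ of the solution with data $sh$, this has a consequence that we use throughout.
If two DN maps agree for small data, then they agree on every subinterval $I$, for all forward data supported in $\Gamma_D$ that lie in the balls of Proposition \ref{pp_well}.
The same holds for the property that their difference is linear in $h$.

\subsection{The first and second-order linearizations}
The linearized operator at a solution $w$ and its transpose are
\[
L_wu=(P+q)u-2\beta\ddt(wu), \qquad \Lad_wv=(\Pad+q)v-2w\,\ddt(\beta v),
\]
where $\Pad=\ddt-\Delta+\dt\Delta$.
By (\ref{eq_J}), for $u$ forward on any subinterval,
\begin{equation}\label{eq_mem}
JL_wu=a\,\dt u-\Delta u+b_0u+J(b_1u), \qquad a=1-2\beta w\geq\tfrac12,
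\end{equation}
with smooth real $b_0,b_1$.
The operator $\Lad_w$ takes the same form, with the same $a$, after time is reversed.
As above, the forward problem for $L_w$ and the backward problem for $\Lad_w$ have unique smooth solutions.
For forward $u$ and backward $v$ we have Green's formula
\begin{equation}\label{eq_green}
\int_{I\times M}\big(v\,L_wu-u\,\Lad_wv\big)\diff V\diff t
=\int_{I\times\partial M}\big(u\,(1-\dt)\dn v-\dn u\,(1-\dt)v\big)\diff S\diff t.
\end{equation}

Now take two media, and let $w^\kk$ be the solutions with the same data $h$.
Let $u_i^\kk$, $i=1,2$, be the forward solutions of the linearized equations with boundary values $f_i$ supported in $\Gamma_D$.
Let $v^\kk$ be the backward solutions of the transposed equations, with boundary values $f_0^\kk$ supported in $\Gamma_N$ and satisfying
\begin{equation}\label{eq_density}
f_0^\one\diff S^\one=f_0^\two\diff S^\two.
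\end{equation}
If the first derivatives of the DN maps at $h$ agree, then (\ref{eq_green}) and the injectivity of $1-\dt$ on backward functions give
\begin{equation}\label{eq_first}
\dn v^\one\diff S^\one=\dn v^\two\diff S^\two \qquad\text{on } I\times\Gamma_D.
\end{equation}
The second derivative $U$ of the solution in the directions $f_1,f_2$ solves $L_wU=2\beta\ddt(u_1u_2)$ and vanishes on $\partial M$.
If the second derivatives of the DN maps at $h$ agree, then (\ref{eq_green}) gives
\begin{equation}\label{eq_second}
\mI^\one=\mI^\two, \qquad \text{where } \mI=\int_{I\times M}\beta\,\ddt(u_1u_2)\,v\diff V\diff t.
\end{equation}
By bilinearity, $f_1,f_2$ may be complex-valued.

\section{Preliminaries}\label{sec_prelim}
We write $(y,r)$ for boundary normal coordinates, with $y\in\partial M$ and $r$ the distance to $\partial M$.

\subsection{Unique continuation}
\begin{lm}\label{lm_ucp}
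Let $E\subset M$ be open and connected, and let $z$ be a forward solution of $(P+q)z=0$ in $I\times E$.
Suppose $z=0$ on $I\times E'$ for a nonempty open $E'\subset E$, or $z=\dn z=0$ on $I\times\Gamma$ for a nonempty open $\Gamma\subset E\cap\partial M$.
Then $z=0$. The same holds for backward solutions of $(\Pad+q)z=0$.
\end{lm}
\begin{proof}
We have $(\dt-\Delta)z=z-J((1+q)z)$.
Extension by zero across $\Gamma$ reduces the second case to the first.
By connectedness, it suffices to show that if $z$ vanishes on $I\times\{|x-x_c|<R\}$ in some chart, and $|x_*-x_c|=R$, then $z$ vanishes for all $t\in I$ and all $x$ near $x_*$.
For small $\vep>0$ and any $N>0$, set
\[
\psi_0=\vep+R^2-|x-x_c|^2-|x-x_*|^2, \qquad \psi=\tanh(N\psi_0)-\frac{(t-t_-)^2}{(t_+-t_-)^2}.
\]
Since $\nabla_x\psi\neq0$ near $x_*$, the parabolic Carleman estimate \cite[Theorem 3.1]{Y} applies with the weight $\varphi=e^{K\psi}$, for large $K$.
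It states that
\[
\sigma^{3/2}\|e^{\sigma\varphi}Z\|_{L^2}\leq C\|e^{\sigma\varphi}(\dt-\Delta)Z\|_{L^2}
\]
for large $\sigma$ and all $Z\in H^1_tL^2_x\cap L^2_tH^2_x$ with compact support in $(t_-,t_+)\times\{|x-x_*|^2<2\vep\}$.
We take $Z=\chi(\psi)z$, where $\chi$ is nondecreasing, $\chi=0$ on $(-\infty,0]$, and $\chi=1$ on $[\delta,\infty)$.
The function $e^{\sigma\varphi}\chi(\psi)$ is nonincreasing in $t\in I$, so
\[
\|e^{\sigma\varphi}\chi(\psi)J((1+q)z)\|_{L^2}\leq C\|e^{\sigma\varphi}Z\|_{L^2}.
\]
This term and the zeroth-order term are absorbed by the left-hand side.
The commutator of $\dt-\Delta$ with $\chi(\psi)$ is supported in $\{\psi\leq\delta\}$.
Letting $\sigma\to\infty$ gives $z=0$ on $\{\psi>\delta\}$.
Letting $\delta\to0$ and $N\to\infty$ gives $z=0$ on $I\times\{\psi_0>0\}$.
\end{proof}

The next fact is known, compare \cite{L}. We include a proof valid for all $n\geq2$.

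\begin{lm}\label{lm_conf}
Let $V\subset M^\one$ be a connected open neighborhood of a point of a common open part $\Gamma$ of the two boundaries.
Two conformal embeddings $\Phi,\tilde\Phi:V\to M^\two$ that equal the identity on $V\cap\Gamma$ coincide.
\end{lm}
\begin{proof}
Write $\Phi^*g^\two=e^{2\omega}g^\one$, and define $\tilde\omega$ likewise.
The transformation law of the Christoffel symbols expresses $\partial^2\Phi$, in local coordinates, as a smooth function of $(x,\Phi,\partial\Phi,\partial\omega)$.
The scalar curvatures $\mathrm{Sc}^\kk$ satisfy
\[
2(n-1)\Delta\omega=\mathrm{Sc}^\one-e^{2\omega}\,\mathrm{Sc}^\two\circ\Phi-(n-1)(n-2)|\nabla\omega|^2.
\]
Hence $Y=(\Phi-\tilde\Phi,\omega-\tilde\omega)$ satisfies $|\Delta Y|\leq C(|Y|+|\nabla Y|)$ near any point where $\Phi=\tilde\Phi$.
On $\Gamma$, the two boundary metrics determine $\omega$, and then $d\Phi$.
The two mean curvatures determine $\dn\omega$.
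So $Y$ has zero Cauchy data on $V\cap\Gamma$.
Elliptic unique continuation \cite{A} and the connectedness of $V$ give $\Phi=\tilde\Phi$.
\end{proof}

\subsection{Geodesic tripods}
Let $\gamma$ be a metric on $M$, with distance $d$. For $y_0,y_1,y_2\in\partial M$ and $0<\theta<\pi/2$, we define
\begin{equation}\label{def_S}
\mF(x)=d(x,y_0)+\cos\theta\,d(x,y_1)+\sin\theta\,d(x,y_2), \qquad S(y_0,y_1,y_2,\theta)=\min_{M}\mF.
\end{equation}
If all $y_i$ lie in $B(p,R)$, then $\min\mF<3R$, so all minimizers lie in $B(p,4R)$.

\begin{pp}\label{pp_tripod}
Let $(M^\kk,\gamma^\kk)$, $k=1,2$, have a common open boundary part $\Gamma$, strictly convex at $p\in\Gamma$ for both metrics.
Suppose $S^\one=S^\two$ for all $\theta$ and all $y_0,y_1,y_2\in\Gamma$.
Then the map $\Phi$ that is the identity in the boundary normal coordinates of $\gamma^\one$ and $\gamma^\two$ is an isometry in a neighborhood of $p$.

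Suppose the metrics are written in charts on the unit half ball centered at $p$, which agree on its flat face $\Gamma$.
Then the size of the neighborhood depends only on $C^4$ bounds for the metrics and their inverses, and on a positive lower bound for the principal curvatures at $p$.
\end{pp}
\begin{proof}
All neighborhoods below can be chosen in terms of these bounds.
Extend each metric across the boundary, and take a small strongly convex ball about $p$, of diameter less than one.
In this ball the distance to any point is a convex function. Away from that point it is smooth, and the kernel of its Hessian is the radial direction.
The function $r-r^2/2$ has Hessian $(1-r)\Hess r-dr\otimes dr$, which is negative definite near $p$.
This has two consequences.
First, the part of the ball inside $M^\kk$ is convex, so $d^\kk$ agrees near $p$ with the distance of the extension.
Second, a geodesic that starts at an interior point close to $p$, almost orthogonally to $\nabla r$, leaves $M^\kk$ transversally at a point close to $p$.

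Fix an interior point $x\in M^\one$ close to $p$.
Let $e_2=-\nabla r(x)$, let $e_1$ be a unit vector orthogonal to $e_2$, and set
\[
e_0=-\cos\theta\,e_1-\sin\theta\,e_2, \qquad 0<\sin\theta<r(x)/2.
\]
The geodesic from $x$ in the direction $e_i$ reaches the boundary at a point $y_i$ after length $\ell_i$.
Only $y_0$ and $\ell_0$ depend on $\theta$, and $\ell_2=r(x)$.
The convex function $\mF^\one$ has zero gradient and positive definite Hessian at $x$.
Hence $x$ is its only minimizer.
By the implicit function theorem, $S^\one$ is smooth near $(y_0,y_1,y_2,\theta)$, and its first derivatives there are those of $\mF^\one(x)$ with $x$ held fixed.

Let $x'$ be any minimizer of $\mF^\two$, and let $\ell_i'=d^\two(x',y_i)$.
As a function of the four parameters, $\mF^\two(x')-S^\one$ is nonnegative and vanishes at the chosen point.
So those of its partial derivatives that exist are zero.
The derivative in $\theta$ gives
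\begin{equation}\label{eq_ell}
\ell_2'-\ell_2=\tan\theta\,(\ell_1'-\ell_1).
\end{equation}
Thus $0<\ell_2'<2\ell_2$, and we may differentiate in $y_2$.
This shows that the geodesic from $y_2$ to $x'$ is normal to $\Gamma$. In particular $x'$ is an interior point, and we may differentiate in $y_1$.
This shows that the tangential differential of $d^\two(x',\cdot)$ at $y_1$ equals that of $d^\one(x,\cdot)$.
Hence the initial direction of the geodesic from $y_1$ to $x'$ does not depend on $\theta$.

So $x'$ lies on two geodesics that do not depend on $\theta$.
They are distinct, because the normal one meets $\Gamma$ only at $y_2\neq y_1$. Therefore they meet only once in the ball, and $x'$ does not depend on $\theta$.
Now (\ref{eq_ell}) holds for an interval of $\theta$ with fixed lengths, which forces $\ell_1'=\ell_1$ and $\ell_2'=\ell_2$.
It follows that $x'=\Phi(x)$, and $S^\one=S^\two$ gives $\ell_0'=\ell_0$.

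We have proved that
\[
d^\two(\Phi(x),y_0)=d^\one(x,y_0)
\]
for all $(x,y_0)$ near $(p,p)$ such that $e_0=-\nabla_xd^\one(x,y_0)$ satisfies $0<dr(e_0)<r(x)/2$.
This set of pairs is open.
Differentiating in $x$, we find that the metrics dual to $\gamma^\one$ and $\Phi^*\gamma^\two$ agree on an open cone in $T_x^*M^\one$.
They are quadratic forms, so they coincide.
\end{proof}

\section{Constructions of special solutions}\label{sec_sol}
In this section we fix one medium and a solution $w$, and work with equation (\ref{eq_mem}).
By time reversal, each statement has a counterpart for backward solutions of $\Lad_wv=0$.

\subsection{Positive solutions}
The memory term has no sign, but it is harmless for solutions that grow fast enough.

\begin{lm}\label{lm_pos}
Let $m_0\geq1$. Let $\chi(t)\geq0$ be forward and nondecreasing, and let $0\leq\phi\in C^\infty(\partial M)$, $\phi\not\equiv0$.
For large $\rho$, the forward solution of $L_wu=0$ with boundary value $e^{\rho^2t}\chi\phi$ satisfies
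\begin{equation}\label{eq_pos}
\dt u\geq m_0u\geq0, \qquad |a\,\dt u-\Delta u|\leq C_0u, \qquad C_0=\|b_0\|_\infty+\|b_1\|_\infty.
\end{equation}
At each time with $\chi(t)>0$, we have $u>0$ in $\Int M$ and $\dn u<0$ on $\partial M\setminus\supp\phi$.
\end{lm}
\begin{proof}
Choose $K$ with $Ka\geq|a'|+|b_0'|+2\|b_1\|_\infty$. Set $m(t)=m_0e^{K(t_+-t)}$ and $z=\dt u-mu$.
Differentiating (\ref{eq_mem}) in $t$, we obtain
\begin{equation}\label{eq_z}
a\,\dt z-\Delta z+(a'+b_0)z=\big((Ka-a')m-b_0'-b_1\big)u+(1+m)J(b_1u).
\end{equation}
Since $u(t)=\int_{t_-}^t\exp(\int_s^tm)\,z(s)\diff s$, the right-hand side is a Volterra integral operator applied to $z$.
This operator preserves nonnegativity.
Indeed, $m$ is decreasing, so $z\geq0$ implies $0\leq u(s)\leq e^{-m(t)(t-s)}u(t)$ for $s\leq t$.
Then $(1+m)|J(b_1u)|\leq\|b_1\|_\infty u$, and the right-hand side is nonnegative by the choice of $K$.

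For $\rho^2\geq\max m$, the boundary value of $z$ is nonnegative.
We solve (\ref{eq_z}) by successive approximation, which converges because the operator is of Volterra type.
Each iterate is nonnegative by the maximum principle. Hence $z\geq0$, and (\ref{eq_pos}) follows.
The last statement follows from the strong maximum principle and Hopf's lemma for $a\dt-\Delta+C_0$.
\end{proof}

The next result is a version of Varadhan's formula \cite{V}.
Fix $t_0$ in the interior of $I$ and $y\in\partial M$, and let $d$ be the distance of the metric $\gamma=a(t_0,\cdot)g$.
Given a small $\vep>0$, let $\eta>0$ be so small that
\[
|a(t,x)/a(t_0,x)-1|\leq\vep \qquad\text{for } |t-t_0|\leq\eta.
\]
Let $u$ be the solution of Lemma \ref{lm_pos} on $[t_0-\eta,t_0+\eta]$, where $\chi=1$ for $t\geq t_0-\eta/2$, $\phi(y)>0$, and $d(\cdot,y)\leq\vep$ on $\supp\phi$.

\begin{pp}\label{pp_var}
There is a constant $C$, depending only on the diameter of $(M,\gamma)$, such that for large $\rho$,
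\begin{equation}\label{eq_upper}
u+\dt u\leq\exp\big(\rho^2t-\rho\,d(x,y)+C\vep\rho\big).
\end{equation}
For each $x_0\in\Int M$ there is a neighborhood of $(t_0,x_0)$, independent of $\rho$, in which for large $\rho$,
\begin{equation}\label{eq_lower}
u\geq\exp\big(\rho^2t-\rho\,d(x_0,y)-C\vep\rho\big).
\end{equation}
\end{pp}
\begin{proof}
For smooth $\psi(t,x)$ we have
\begin{equation}\label{eq_eik}
(a\dt-\Delta)e^{\rho^2t-\rho\psi}=\big(\rho^2(a-|\nabla\psi|_g^2)+O(\rho)\big)e^{\rho^2t-\rho\psi}.
\end{equation}
By (\ref{eq_pos}) and (\ref{eq_z}), $(a\dt-\Delta)(u+z)\leq C_1(u+z)$ with $C_1$ independent of $\rho$.
Smoothing $(1-2\vep)d(\cdot,y)$, we obtain $\psi\in C^\infty(M)$ with $|\psi-d(\cdot,y)|\leq C\vep$ and $|\nabla\psi|_g^2<a$.
For large $\rho$, the function $e^{\rho^2t-\rho\psi+(C+2)\vep\rho}$ is a supersolution for $a\dt-\Delta-C_1$, and it dominates $u+z$ on the boundary.
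This proves (\ref{eq_upper}), with a larger $C$.

For the lower bound, choose a smooth embedded curve from $y$ to $x_0$, of $\gamma$-length $\ell\leq d(x_0,y)+\vep$, which starts transversally to $\partial M$ and then stays in the interior.
Prolong it beyond $x_0$ by a length $0<\vep'\leq\vep$.
Let $(s,x')$ be Fermi coordinates for $\gamma$ along the curve, defined with the help of an extension of $M$.
The gradients of $s$ and $|x'|^2$ are orthogonal, and $|\nabla s|_\gamma=1$ on the curve.
So in a sufficiently thin tube, the function
\[
\psi=(1+2\vep)s+A\big(|x'|^2+(t-t_0)^2\big)
\]
satisfies $|\nabla\psi|_g^2>a$ for every $A>0$.
We may also assume that $\phi$ has a positive lower bound and $|s|\leq\vep$ where the tube meets $\partial M$.

Set $\ell_*=(1+2\vep)(\ell+\vep')$ and $Z=e^{\rho^2t}(e^{-\rho\psi}-e^{-\rho\ell_*})$.
By (\ref{eq_eik}), $(a\dt-\Delta+C_0)Z\leq0$ for large $\rho$.
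Consider the product of $\{|t-t_0|\leq\eta/2\}$ with the tube.
For large $A$ we have $Z\leq0$ on its parabolic boundary, except on $\partial M$, where $e^{-3\vep\rho}Z\leq u$ for large $\rho$.
The maximum principle gives $u\geq e^{-3\vep\rho}Z$ throughout.
Since $\psi(t_0,x_0)=(1+2\vep)\ell<\ell_*$, this proves (\ref{eq_lower}).
\end{proof}

\subsection{Boundary layer solutions}
Let $H(y)$ be the trace of the second fundamental form of $\partial M$, so that
\[
\diff V=(1-Hr+O(r^2))\diff r\diff S, \qquad \Delta=\partial_r^2-(H+O(r))\partial_r+\text{tangential terms}.
\]

\begin{pp}\label{pp_layer}
Let $v$ be a backward solution of $\Lad_wv=0$ that vanishes on $I\times\Gamma'$, where $\Gamma'\subset\partial M$ is open. Set $\mu=\partial_rv\diff S$ on $I\times\Gamma'$.
Let $\phi\in C_0^\infty(\Int I\times\Gamma')$ be real, and let $u$ be the forward solution of $L_wu=0$ with boundary value $e^{2i\rho^2t}\phi$. Then
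\begin{equation}\label{eq_layer}
\begin{aligned}
&\int_{I\times M}\beta\,\ddt(|u|^2)\,v\diff V\diff t
=\rho^{-2}\int_{I\times\Gamma'}\phi^2\,\frac{\ddt(\beta\mu)}{4a}\diff t\\
&\qquad+\rho^{-3}\int_{I\times\Gamma'}\phi^2\Big(\frac{\ddt\big((\partial_r\beta+H\beta/2)\mu\big)}{4a^{3/2}}-\frac{5\,\partial_ra\;\ddt(\beta\mu)}{16a^{5/2}}\Big)\diff t+O(\rho^{-4}).
\end{aligned}
\end{equation}
\end{pp}
\begin{proof}
Write $a=a_0+a_1r+O(r^2)$, $\zeta=(1+i)\sqrt{a_0}$ and $s=\rho r$. Let $\tilde u$ be the product of a cutoff in $r$, equal to one near $0$, with
\[
e^{2i\rho^2t-\zeta s}\phi\,\big(1+\rho^{-1}Q\big), \qquad Q=\frac{H}{2}s-\frac{a_1}{4a_0}(s+\zeta s^2).
\]
We insert $\tilde u$ in (\ref{eq_mem}).
The terms of order $\rho^2$ cancel because $\zeta^2=2ia_0$.
The terms of order $\rho$ cancel because
\[
-\partial_s^2Q+2\zeta\partial_sQ+2ia_1s-H\zeta=0.
\]
Thus $|JL_w\tilde u|\leq Ce^{-c\rho r}$ for some $c>0$.
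Here we modify $r$ away from the boundary so that it is smooth and positive in $\Int M$.
For large $\rho$,
\[
(a\dt-\Delta)\big[\rho^{-2}(1-e^{-c\rho r}+t-t_-)\big]\geq\tfrac12c^2e^{-c\rho r}.
\]
The function $u-\tilde u$ is forward and vanishes on $\partial M$.
The maximum principle with this barrier, and Gr\"onwall's inequality for the terms with $b_0,b_1$, give $\|u-\tilde u\|_\infty=O(\rho^{-2})$.

The left-hand side of (\ref{eq_layer}) equals $\int|u|^2\ddt(\beta v)$.
Since $\ddt(\beta v)=O(r)$ on $\supp\tilde u$, replacing $u$ by $\tilde u$ changes it by $O(\rho^{-4})$.
The equation for $v$ gives $\Delta v=0$ on $I\times\Gamma'$, so $v=(r+Hr^2/2)\,\partial_rv|_{r=0}+O(r^3)$.
With $\beta$ and $\partial_r\beta$ on the right evaluated at $r=0$, we obtain
\begin{align*}
\beta v\diff V&=\big(\beta\mu\,r+(\partial_r\beta-H\beta/2)\mu\,r^2+O(r^3)\big)\diff r,\\
|\tilde u|^2&=\phi^2e^{-2\sqrt{a_0}s}\Big(1+\rho^{-1}\Big(Hs-\frac{a_1}{2a_0}(s+\sqrt{a_0}\,s^2)\Big)\Big)+O(\rho^{-2}e^{-cs}).
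\end{align*}
Integration in $r$ gives (\ref{eq_layer}).
\end{proof}

\section{The recovery near the boundary}\label{sec_bd}
\subsection{From two boundary sets to one}
\begin{pp}\label{pp_same}
Suppose $\Lambda^\one=\Lambda^\two$. Then $\beta^\one=\beta^\two$ on $[0,T]\times\Gamma_D$.
At the points of this set where $\beta^\one\neq0$, the solutions with small data $h$ supported in $\Gamma_D$ satisfy
\begin{equation}\label{eq_same}
\dn w^\one-\dn w^\two=\frac{\dn\beta^\two-\dn\beta^\one}{\beta^\one}\,h.
\end{equation}
\end{pp}
\begin{proof}
It suffices to argue on an open set $\Gamma'\subset\Gamma_D$ so small that $\Gamma_N\not\subset\overline{\Gamma'}$.
Take $f_0^\kk$ as in (\ref{eq_density}), supported in $\Gamma_N\setminus\overline{\Gamma'}$.
By (\ref{eq_first}), the density $\mu$ of Proposition \ref{pp_layer} is the same for both media.

We claim that if smooth functions $G_1,G_2$ on $[0,T]\times\Gamma'$ satisfy $G_1\ddt(G_2\mu)=0$ for all such $f_0^\kk$, then $G_1G_2=0$.
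Otherwise $G_1G_2$ has no zeros on some segment $(t_1,t_2)\times\{y\}$.
Fix $t_*\in(t_1,t_2)$. By the backward form of Lemma \ref{lm_pos}, we can arrange that $\mu(t,y)=0$ for $t\geq t_*$ and $\mu(t,y)\neq0$ for $t<t_*$.
But $G_2\mu$ is affine in $t$ on the segment, which is a contradiction.

By (\ref{eq_second}) with $u_2=\bar u_1$, the expansions (\ref{eq_layer}) of the two media agree.
As $\phi$ is arbitrary, the integrands agree at each of the two orders.
First take $h=0$, so that $a=1$.
The claim shows that $\beta$ and $\partial_r\beta+H\beta/2$ are the same for both media on $[0,T]\times\Gamma'$.
For general $h$, the boundary values $a=1-2\beta h$ therefore agree, and the terms of order $\rho^{-3}$ give
\[
(\partial_ra^\one-\partial_ra^\two)\,\ddt(\beta\mu)=0.
\]
By the claim, $\dn(\beta^\one w^\one)=\dn(\beta^\two w^\two)$ wherever $\beta^\one\neq0$. This is (\ref{eq_same}).
\end{proof}

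The rest of this section proves the following local result.
We write $I_\delta=[\delta,T-\delta]$, and say that a map $\Phi$ \emph{preserves the coefficients on} $I$ if $q^\one(t,x)=q^\two(t,\Phi(x))$ and $\beta^\one(t,x)=\beta^\two(t,\Phi(x))$ for $t\in I$ and $x$ in its domain.

\begin{pp}\label{pp_local}
Let $\Gamma$ be a common open part of the two boundaries. Let $p\in\Gamma$ satisfy $\beta^\one(t,p)\neq0$ for all $t\in[0,T]$.
There are $c,\lambda_0>0$ with the following property.

Let $0\leq\delta\leq T/4$. Suppose that $\beta^\one=\beta^\two$ on $I_\delta\times\Gamma$, and that on $I_\delta$ the difference of the DN maps from $\Gamma$ to $\Gamma$ is linear in $h$.
Let $\Phi$ be the identity in the boundary normal coordinates of $g^\one$ and $g^\two$.
Then for $0<\lambda\leq\lambda_0$, the restriction of $\Phi$ to $B(p,c\lambda)$ is an isometry and preserves the coefficients on $I_{\delta+\lambda^2}$.

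The constants $c,\lambda_0$ are locally uniform in $p$ and in $(g^\kk,q^\kk,\beta^\kk)\in C^\infty$.
\end{pp}

We take $\lambda_0^2<T/4$ and fix $t_0$ in the interior of $I_{\delta+\lambda^2}$. We work on $[t_0-\lambda^2,t_0+\lambda^2]$ with the norms of Proposition \ref{pp_well}(b).
As noted after that proposition, the difference of the DN maps is linear on the whole ball $\|h\|_{9/2}<\vep_0$.
So (\ref{eq_second}) holds, with $\Gamma_D=\Gamma_N=\Gamma$, at every $h$ in this ball that is supported in $\Gamma$.

\subsection{Making the boundary convex}
Choose coordinates $y$ on $\Gamma$ centered at $p$. On each manifold we use the rescaled variables $\tau$ and $(y,r)/\lambda$.
Fix nonnegative $\chi_0\in C_0^\infty((-1,1))$ and $\phi_0\in C_0^\infty(\mathbb{R}^{n-1})$ with $\chi_0(0)>0$, $\phi_0(0)=0$ and $\phi_0\not\equiv0$.
Let $W^\kk$ be the forward solution of the heat equation with boundary value
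\[
h_0=\chi_0(\tau)\,\phi_0(y/\lambda).
\]
The norm $\|h_0\|_{9/2}$ is bounded independently of $\lambda$.
We claim that
\begin{equation}\label{eq_hopf}
\lambda\,\partial_rW^\kk(t_0,p)\geq c_0>0
\end{equation}
for small $\lambda$, locally uniformly in $p$ and the metrics.
Take any sequence $\lambda\to0$ along which the points and the metrics converge.
A subsequence of the rescaled $W^\kk$ converges, with two space derivatives and one time derivative, locally up to the boundary.
The limit is a nonnegative solution of a heat equation with constant coefficients in a half space, with boundary value $\chi_0\phi_0$.
By the strong maximum principle and Hopf's lemma, its inward derivative at the origin is positive when $\tau=0$. This proves (\ref{eq_hopf}).

Set $h_*=\vep_1\operatorname{sgn}(\beta^\one(t_0,p))\,h_0$, with $\vep_1>0$ small and independent of $\lambda$.
Let $w^\kk$ be the corresponding solutions, $a^\kk=1-2\beta^\kk w^\kk$, and
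\[
\gamma^\kk=a^\kk(t_0,\cdot)\,g^\kk.
\]
At $(t_0,p)$ we have $w^\kk=0$ and $\beta^\one=\beta^\two$.
So (\ref{eq_wW}) and (\ref{eq_hopf}) give $a^\kk=1$ and $\lambda\,\dn a^\kk\geq c_1\vep_1$ at this point, for some $c_1>0$, when $\vep_1$ and $\lambda$ are small.
The principal curvatures of the boundary for $\lambda^{-2}g^\kk$ are $O(\lambda)$.
The conformal factor $a^\kk$ adds $\frac12\lambda\,\dn a^\kk$ to each of them at $p$.
Hence, for small $\lambda$, the principal curvatures at $p$ for $\lambda^{-2}\gamma^\kk$ are at least $c_1\vep_1/4$.
By (\ref{eq_wW}), these metrics and their inverses are uniformly bounded in $C^4$ in the rescaled coordinates.

Let $f$ be any forward function supported in $\Gamma$.
The same bounds, relaxed by a factor of two, hold for the data
\begin{equation}\label{eq_data}
h=sh_*+s'f, \qquad (s,s')\text{ sufficiently close to }(1,0).
\end{equation}

\subsection{Recovering $g$}
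Fix $h$ as in (\ref{eq_data}), and define $\mF^\kk,S^\kk$ by (\ref{def_S}) with the metrics $\gamma^\kk$.
We show that $S^\one=S^\two$ when $|y_i|\leq\lambda$ for $i=0,1,2$.

Let $\vep>0$, and take $\eta$ and the supports of the boundary data small enough for both media.
Let $u_1^\kk,u_2^\kk$ be the solutions of Proposition \ref{pp_var} for the points $y_1,y_2$, with $\rho$ replaced by $\rho\cos\theta$ and $\rho\sin\theta$, respectively.
Let $v^\kk$ be the backward solution for the point $y_0$, with the time factor $e^{-\rho^2t}$ and with boundary values related by (\ref{eq_density}).
We omit the superscript for a moment and integrate by parts:
\[
\mI=-\int\dt(u_1u_2)\,\dt(\beta v)\diff V\diff t.
\]
The three exponentials in $t$ cancel.
By (\ref{eq_upper}), the integrand is bounded in absolute value by $e^{-\rho\mF(x)+C\vep\rho}$.

For small $\lambda$, all minimizers of $\mF$ lie in an open neighborhood $V$ of $p$ on which $\beta$ is bounded away from zero for $|t-t_0|\leq\eta$. Suppose $\beta>0$ there; the other sign is treated in the same way.
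We take $m_0$ in Lemma \ref{lm_pos} so large that $m_0\beta-|\beta'|\geq1$ on this set.
Then $\dt(u_1u_2)\geq u_1u_2$ and $-\dt(\beta v)\geq v$, so over $V$ the integrand is at least $u_1u_2v\geq0$.
Choose an interior point $x_0\in V$ with $\mF(x_0)\leq S+\vep$.
By (\ref{eq_lower}), the contribution of $V$ to $\mI$ is at least $e^{-\rho S-C\vep\rho}$.
Since $\min_{M\setminus V}\mF>S$, the rest of the integral is negligible when $\vep$ is small. Thus
\[
\big|\rho^{-1}\log|\mI^\kk|+S^\kk\big|\leq C\vep \qquad\text{for large }\rho,
\]
with $C$ independent of $\vep$.
By (\ref{eq_second}) we have $|S^\one-S^\two|\leq2C\vep$, and therefore $S^\one=S^\two$.

We apply Proposition \ref{pp_tripod} to the metrics $\lambda^{-2}\gamma^\kk$.
It gives an embedding $\Phi$ of the $g^\one$-ball $B(p,c\lambda)$, equal to the identity on the boundary, with $\Phi^*\gamma^\two=\gamma^\one$.
The constant $c$ depends only on the bounds found in the previous subsection.
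The map $\Phi$ is conformal from $g^\one$ to $g^\two$, so by Lemma \ref{lm_conf} it does not depend on $h$.
Write $\Phi^*g^\two=e^{2\omega}g^\one$. Then for $x\in B(p,c\lambda)$,
\[
(1-2\beta^\one w^\one)(t_0,x)=e^{2\omega(x)}\,(1-2\beta^\two w^\two)(t_0,\Phi(x)).
\]
Both sides are analytic in $(s,s')$ on the convex set where $sh_*+s'f$ lies in the balls of Proposition \ref{pp_well}(b).
They agree near $(1,0)$, hence also near $(0,0)$.
At $(0,0)$ we get $\omega=0$.
So $\Phi$ is an isometry from $g^\one$ to $g^\two$, and it must be the map named in Proposition \ref{pp_local}.
We use it to identify $B(p,c\lambda)$ with its image.
Differentiation in $s'$ at $(0,0)$ gives
\begin{equation}\label{eq_ratio}
\beta^\one u^\one=\beta^\two u^\two \qquad\text{on }\{t_0\}\times B(p,c\lambda),
\end{equation}
where $u^\kk$ is the forward solution of $(P+q^\kk)u^\kk=0$ with boundary value $f$.

\subsection{Recovering $\beta$ and $q$}
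Let $x$ be an interior point with $d(x,p)<R<c\lambda$, where $d$ is now the distance of the common metric $g$.
Let $u^\kk$ be the solutions of Proposition \ref{pp_var} for $w=0$ and $y=p$, with the same boundary value and with $\eta<\lambda^2/2$.
By (\ref{eq_pos}), with a common constant $C_0$, the function
\[
z=e^{-2C_0(t-t_0+\eta)}u^\two-u^\one
\]
satisfies $(\dt-\Delta+C_0)z\leq0$ in $B(p,R)$.
It vanishes initially and is nonpositive on $\Gamma$.
By (\ref{eq_upper}), $z\leq e^{\rho^2t-\rho R+C\vep\rho}$ where $d(\cdot,p)=R$.
The maximum principle extends this bound to $B(p,R)$.
For small $\vep$, we divide by $u^\one(t_0,x)$, use (\ref{eq_lower}) and (\ref{eq_ratio}), and let $\rho\to\infty$. This gives
\[
0<\frac{\beta^\one(t_0,x)}{\beta^\two(t_0,x)}=\frac{u^\two(t_0,x)}{u^\one(t_0,x)}\leq e^{2C_0\eta}.
\]
Letting $\eta\to0$ and exchanging the two media, we obtain $\beta^\one(t_0,x)=\beta^\two(t_0,x)$.

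This identity and (\ref{eq_ratio}) also hold at all times near $t_0$.
Hence $u^\one=u^\two$ near $(t_0,x)$, and the equations give $(q^\one-q^\two)u^\one=0$ there.
Since $u^\one(t_0,x)>0$, we have $q^\one(t_0,x)=q^\two(t_0,x)$.
By continuity, this completes the proof of Proposition \ref{pp_local}.

\section{Recovery from the partial DN map}\label{sec_global}
\subsection{Moving the measurements}
Let $\Gamma$ be a common open boundary part on which the boundary metrics agree.
Let $E\subset M^\one$ be an open set, each component of which meets $\Gamma$.
Suppose the identification of $\Gamma$ extends to an injective map $E\cup\Gamma\to M^\two$, which on $E$ is an isometry onto an open set and preserves the coefficients on $I$.
We use this map to identify $E$ with its image.
An \emph{input} is a pair $e=(h,F)$ of forward functions, with $h$ supported in $\Gamma\cup(E\cap\partial M^\one)$ and $F$ supported in $E$.
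The \emph{output} of a function $w$ is the pair $(w|_{I\times E},\dn w|_{I\times\Gamma})$.

\begin{lm}\label{lm_move}
If the DN maps from $\Gamma$ to $\Gamma$ agree on $I$, then for every small input the two solutions of (\ref{eq_source}) have the same output.
\end{lm}
\begin{proof}
Let $U_N^\kk(e_1,\dots,e_N)$ be the $N$th derivative of the solution map at zero.
By analyticity it suffices to show that $U_N^\one$ and $U_N^\two$ have the same outputs for all $N$.
Assume this for all orders less than $N$.
Then $U_N^\one-U_N^\two$ is annihilated by $P+q$ in $E$.
Call an input \emph{measured} if $F=0$ and $h$ is supported in $\Gamma$.
If all $e_i$ are measured, the outputs agree by the hypothesis and Lemma \ref{lm_ucp}.

Now fix any inputs $e_2,\dots,e_N$, and suppose the outputs agree for all measured $e_1$.
We show that they agree for all inputs $e_1=(h,F)$.
Since $U_N^\kk$ is symmetric, $N$ applications of this step finish the induction.

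Let $w$ be the solution with input $\sum_{i\geq2}s_ie_i$, and let $u$ be the forward solution of $L_wu=F$ with boundary value $h$.
Let $G,f_0$ be backward functions supported in $E$ and $\Gamma$, respectively, and let $v$ be the backward solution of $\Lad_wv=G$ with boundary value $f_0$.
In each medium, (\ref{eq_green}) gives
\begin{equation}\label{eq_dual}
\int_{I\times M}uG-\int_{I\times\partial M}\dn u\,(1-\dt)f_0=\int_{I\times M}Fv-\int_{I\times\partial M}h\,(1-\dt)\dn v.
\end{equation}
The derivative $\partial_{s_2}\cdots\partial_{s_N}$ at $s=0$ turns $u$ into $U_N$. Let $Z$ be the same derivative of $v^\one-v^\two$.
By (\ref{eq_dual}) and the induction hypothesis, the derivatives of $v^\one$ and $v^\two$ at $s=0$ of order less than $N-1$ agree in $E$.
So do those of $w^\one$ and $w^\two$ of order at most $N-1$.
Hence $(\Pad+q)Z=0$ in $E$, and $Z=0$ on $\Gamma$.
Our supposition and (\ref{eq_dual}) give $\dn Z=0$ on $\Gamma$.
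By Lemma \ref{lm_ucp}, $Z=0$ in $E$.
Thus the differentiated right-hand side of (\ref{eq_dual}) is the same in both media for every input $e_1$.
As $G$ and $f_0$ are arbitrary, the outputs agree.
\end{proof}

\begin{crl}\label{crl_ball}
Under the same assumptions, let $B$ be a ball with smooth boundary and $\bar B\subset E\cap\Int M^\one$.
Then the DN maps of the manifolds $M^\kk\setminus B$ from $\partial B$ to $\partial B$ agree on $I$.
\end{crl}
\begin{proof}
Let $w$ be the solution in $M^\one\setminus B$ with small data on $\partial B$ and zero data on $\partial M^\one$.
Extend it into $B$ as a small forward function.
The extension solves (\ref{eq_source}) with a small source supported in $\bar B$.
By Lemma \ref{lm_move}, the solution in $M^\two$ with this source has the same Cauchy data on $\partial B$.
\end{proof}

\subsection{Continuing the isometry}
We set
\[
\mathcal{O}=\{x\in M^\one:\ \beta^\one(t,x)\neq0\text{ for all }t\in[0,T]\}.
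\]

\begin{pp}\label{pp_cont}
Suppose $\Lambda^\one=\Lambda^\two$. Let $O$ be a component of $\mathcal{O}$, let $p\in O\cap\Gamma_D$, and let $0<\delta_0\leq T/4$.
There is an isometry $\Phi$ from an open set containing $p$ and $O\cap\Int M^\one$ onto an open subset of $M^\two$, which is the identity on the boundary near $p$ and preserves the coefficients on $I_{\delta_0}$.
Moreover,
\begin{equation}\label{eq_proper}
\text{if } x_j\to x \text{ and } \Phi(x_j)\to x', \text{ then } x\in\partial M^\one \text{ if and only if } x'\in\partial M^\two.
\end{equation}
\end{pp}
\begin{proof}
\noindent\textbf{Step 1.}
By Propositions \ref{pp_same} and \ref{pp_local}, there is an isometry on a small ball $V\subset O$ about $p$, equal to the identity on $\Gamma=V\cap\partial M^\one\subset\Gamma_D$, which preserves the coefficients on $I_{\delta_0/2}$.
The right-hand side of (\ref{eq_same}) then vanishes on $I_{\delta_0/2}\times\Gamma$.
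So the DN maps from $\Gamma$ to $\Gamma$ agree on $I_{\delta_0/2}$.

For $f$ forward on $I_{\delta_0}$ and supported in $\Gamma$, let $u_f^\kk$ be the forward solution of $(P+q^\kk)u=0$ with boundary value $f$.
Call an isometry $\Psi$ between open subsets of $M^\one$ and $M^\two$ \emph{admissible} if $u_f^\one(t,x)=u_f^\two(t,\Psi(x))$ for all $f$, $t$ and $x$.
The isometry on $V$ is admissible by Lemma \ref{lm_ucp}.

\noindent\textbf{Step 2.}
Two admissible maps $\Psi,\tilde\Psi$ agree wherever both are defined.
Otherwise there is a small interior ball $B$ such that $\Psi(\bar B)$ and $\tilde\Psi(\bar B)$ are disjoint.
For $G\in C_0^\infty(\Int I_{\delta_0}\times B)$, let $v$ be the backward solution in $M^\two$ of
\[
(\Pad+q^\two)v=G\circ\Psi^{-1}-G\circ\tilde\Psi^{-1}, \qquad v|_{\partial M^\two}=0.
\]
The source is orthogonal to every $u_f^\two$, so $\dn v=0$ on $\Gamma$ by (\ref{eq_green}).
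The complement of the two balls is connected because $n\geq2$, and $v$ vanishes there by Lemma \ref{lm_ucp}.
Green's formula in $\Psi(B)$ now shows that $G\circ\Psi^{-1}$ is orthogonal to $u_f^\two$.
As $G$ is arbitrary, Lemma \ref{lm_ucp} gives $u_f^\two=0$ for all $f$, which is absurd.

The same argument applies to the inverse maps.
So the admissible maps glue to a single isometry $\Phi$ between open sets.
It satisfies (\ref{eq_proper}).
Indeed, the limits satisfy $u_f^\one(t,x)=u_f^\two(t,x')$ for all $f$.
If exactly one of $x,x'$ were a boundary point, the data of Lemma \ref{lm_pos}, supported away from that point, would make one side zero and the other positive.

For $\delta_0/2\leq\delta\leq\delta_0$, consider the open set of points near which $\Phi$ is defined and preserves the coefficients on $I_\delta$.
Let $E_\delta$ be its component containing $V$.
These sets increase with $\delta$, and Lemma \ref{lm_move} applies to $E_\delta$ on the interval $I_\delta$.

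\noindent\textbf{Step 3.}
Let $K\subset O\cap\Int M^\one$ be a compact path starting in $V$. It remains to prove $K\subset E_{\delta_0}$.
By (\ref{eq_proper}), the points $\Phi(x)$, for $x\in K$ in the domain of $\Phi$, stay in a compact subset of $\Int M^\two$.
Choose $R>0$ such that the balls of radius $3R$ about these points, and about the points of $K$, are normal balls in the interior.
We also require that the latter balls lie in $O$, and that the closed ball of radius $R$ about the starting point of $K$ lies in $V$.
We claim that for $x\in K$ and $\delta_0/2\leq\delta<\delta'\leq\delta_0$,
\begin{equation}\label{eq_double}
\bar B(x,R)\subset E_\delta \quad\Longrightarrow\quad \bar B(x,2R)\subset E_{\delta'}.
\end{equation}
Finitely many applications of (\ref{eq_double}), at points of $K$ spaced less than $R$ apart, then give $K\subset E_{\delta_0}$.

To prove (\ref{eq_double}), define $\Psi=\exp_{\Phi(x)}\circ\, d\Phi_x\circ\exp_x^{-1}$ on $B(x,3R)$.
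For $s\in[R,2R]$, consider the connected manifolds
\[
M^\one\setminus B(x,s), \qquad M^\two\setminus B(\Phi(x),s),
\]
with their boundary spheres identified by $\Psi$.
After a radial change of variables, they form a smooth compact family of media on two fixed manifolds.
So the constants $c,\lambda_0$ of Proposition \ref{pp_local} can be chosen independent of $s$ and of the point on the sphere.

Suppose $\bar B(x,s)\subset E_{\delta''}$, where $\delta''+\lambda^2\leq\delta_0$ and $\lambda$ is small.
Then $\Phi=\Psi$ on this ball, because isometries commute with exponential maps.
By Corollary \ref{crl_ball}, the hypotheses of Proposition \ref{pp_local} hold on the sphere.
Since $\Psi$ is the identity in the normal coordinates of the spheres, it is an isometry on $B(x,s+c\lambda)$ and preserves the coefficients there on $I_{\delta''+\lambda^2}$.
It is admissible on this larger ball by Lemma \ref{lm_ucp}.
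Thus
\[
\bar B(x,s+c\lambda/2)\subset E_{\delta''+\lambda^2}.
\]
We pass from the radius $R$ to the radius $2R$ in at most $1+2R/(c\lambda)$ such steps.
The total loss of time is at most $\lambda^2+2R\lambda/c$, which is less than $\delta'-\delta$ for small $\lambda$.
This proves (\ref{eq_double}), and the restriction of $\Phi$ to $E_{\delta_0}$ is the required map.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Here $\mathcal{O}=M^\one$. Fix $p\in\Gamma_D$ and apply Proposition \ref{pp_cont}.
By (\ref{eq_proper}), the open set $\Phi(\Int M^\one)$ is closed in $\Int M^\two$.
So $\Phi$ is an isometry between the interiors, and it extends to their completions $M^\one$ and $M^\two$.
The extension preserves the distance to the boundary and maps normal geodesics to normal geodesics.
It is smooth on the level sets $\{r=r_0\}$, $r_0>0$ small, and hence smooth up to the boundary.
An isometry of connected manifolds is determined by its restriction to an open part of the boundary.
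Thus $\Phi$ does not depend on $\delta_0$, and it preserves the coefficients on $[0,T]$.

It remains to show that $\Phi$ fixes $\Gamma_D\cup\Gamma_N$.
Let $\Gamma\subset\Gamma_D$ be a neighborhood of $p$ on which $\Phi$ is the identity, and let $u_f^\kk$ now denote the solutions of the linear equations on $[0,T]$.
For $f$ supported in $\Gamma$, we have
\[
\dn u_f^\two(t,\Phi(y))=\dn u_f^\one(t,y)=\dn u_f^\two(t,y), \qquad y\in\Gamma_N.
\]
Suppose $\Phi(y)\neq y$ for some $y\in\Gamma_N$.
Take a nonzero backward $f_0$ supported very close to $y$, and let $\tilde f_0\diff S^\two$ be the push-forward of $f_0\diff S^\two$ by $\Phi$.
By (\ref{eq_green}), the backward solution in $M^\two$ with boundary value $f_0-\tilde f_0\neq0$ has zero Neumann data on $\Gamma$.
Its Dirichlet data vanish on an open part of $\Gamma$, which contradicts Lemma \ref{lm_ucp}.
So $\Phi$ fixes $\Gamma_N$.

Finally, let $f$ have small support in $\Gamma_D$.
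The solutions in $M^\two$ with boundary values $f$ and $f\circ\Phi^{-1}$ have the same Cauchy data on an open part of $\Gamma_N$.
By Lemma \ref{lm_ucp}, $f=f\circ\Phi^{-1}$. So $\Phi$ fixes $\Gamma_D$. \qed

\subsection{Proof of Theorem \ref{thm2}}
In the Euclidean case, the map of Proposition \ref{pp_cont} is the identity near $p$, and hence on $O\cap\Omega$.
So the coefficients agree, for all $t\in[0,T]$, on every component of $\mathcal{O}$ that meets $\Gamma_D$.
Let $E$ be the union of the components of $\mathcal{O}$ that meet $\partial\Omega$.

Suppose first that $\Gamma=\Gamma_D\cap\Gamma_N$ is nonempty.
Every component $O$ of $E$ meets $\Gamma$.
Otherwise, since $\partial\Omega\setminus\Gamma$ is a closed subset of $\mathcal{O}$, the set $O\cap\partial\Omega$ would be a nonempty proper subset of $\partial\Omega$ that is both open and closed.

If $\Gamma_D\cap\Gamma_N$ is empty, then $E$ is a single component containing $\partial\Omega$, and we set $\Gamma=\Gamma_D$.
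The coefficients agree in $E$, so (\ref{eq_same}) shows that the DN maps from $\Gamma$ to $\Gamma$ agree.

In both cases Lemma \ref{lm_move} applies, and $\partial\Omega\subset E\cup\Gamma$.
Hence the DN maps agree on the whole boundary.
The theorem now follows from Proposition \ref{pp_full}. \qed

\section{Appendix}
\subsection{The full data problem}
For convex domains the next result is \cite[Theorem 1.2]{LZ1}.
We use the phase function of that paper, and estimate the remainder by the maximum principle.

\begin{pp}\label{pp_full}
Let $\Omega\subset\Rn$, $n\geq2$, be a bounded domain with smooth boundary, and let $\Gamma_D=\Gamma_N=\partial\Omega$.
If $\Lambda^\one=\Lambda^\two$, then $q^\one=q^\two$ and $\beta^\one=\beta^\two$.
\end{pp}
\begin{proof}
Fix $\xi\in\Rn$, a unit vector $\omega\perp\xi$, and a real $\chi\in C_0^\infty((0,T))$.
We look for a forward solution of $(P+q^\one)u=0$ of the form
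\[
u=e^{\rho^2t+\rho\omega\cdot x}\big(\chi(t)e^{i\xi\cdot x}+R\big), \qquad R|_{\partial\Omega}=0.
\]
With $J_\rho=e^{-\rho^2t}Je^{\rho^2t}$, the equation becomes
\[
(\dt-\Delta-2\rho\,\omega\cdot\nabla)R=R-J_\rho\big((1+q^\one)R\big)+G,
\]
where $G$ and its time derivatives are bounded uniformly in $\rho$.
The operator on the left maps $(C-\omega\cdot x)/(2\rho)$ to $1$.
So the maximum principle gives $\|R\|_\infty\leq C\rho^{-1}(\|R\|_\infty+1)$, that is, $R=O(\rho^{-1})$.
Since $\dt$ commutes with $J_\rho$ on forward functions, the same bound follows for $\dt R$ and $\ddt R$.
In the same way, there is a backward solution
\[
v=e^{-\rho^2t-\rho\omega\cdot x}\big(\chi(t)+O(\rho^{-1})\big)
\]
of $(\Pad+q^\two)v=0$.

The equality of the linearized DN maps and (\ref{eq_green}) give $\int(q^\one-q^\two)uv=0$.
Letting $\rho\to\infty$, we obtain
\[
\int_0^T\int_\Omega(q^\one-q^\two)\,\chi^2e^{i\xi\cdot x}\diff x\diff t=0.
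\]
As $\chi$ and $\xi$ are arbitrary, $q^\one=q^\two$.

Next we use (\ref{eq_second}) at $h=0$, with $u_1=u$ and with a forward solution $u_2$ independent of $\rho$.
Dividing by $\rho^4$ and letting $\rho\to\infty$, we obtain in the same way $(\beta^\one-\beta^\two)u_2=0$.
By Lemma \ref{lm_pos}, $u_2$ can be chosen positive at any given point of $(0,T)\times\Omega$. Hence $\beta^\one=\beta^\two$.
\end{proof}

\subsection{Proof of Proposition \ref{pp_counter}}
Extend $h$ by zero to $t>T$. The solution then exists for all time and grows at most exponentially.
We take its Laplace transform in $t$, with variable $z$ of large real part, and its Fourier coefficient of frequency $\xi$ on the torus.
The result $\hat w(x_1)$ solves
\[
-\hat w''+\Big(|\xi|^2+\frac{z^2+q(x_1)}{1+z}\Big)\hat w=0, \qquad \hat w(0)=\hat h, \quad \hat w(1)=0.
\]
Let $\psi_0,\psi_1$ solve this differential equation with $\psi_0(0)=\psi_1(1)=0$ and $\psi_0'(0)=-\psi_1'(1)=1$.
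Then $\hat w=\hat h\,\psi_1/\psi_1(0)$, so $\hat w'(1)=-\hat h/\psi_1(0)$.
For the reflected potential, $\psi_1(x_1)$ is replaced by $\psi_0(1-x_1)$, and the Neumann value is $-\hat h/\psi_0(1)$.
The Wronskian of $\psi_0$ and $\psi_1$ is constant, which gives $\psi_1(0)=\psi_0(1)$.
So the two DN maps agree.

The only isometry of $M$ that fixes $\Gamma_D$ is the identity.
Hence the conclusion of Theorem \ref{thm1} fails in this example whenever $q$ is not symmetric about $1/2$. \qed

\end{document}
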